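\documentclass[aip,reprint]{revtex4-1}
\usepackage{amsmath,bm}
\newcommand{\Ib}{\mathcal{I}}
\newcommand{\Nf}{\mathcal{N}}

\begin{document}

\title{Shape-Independent Electron Beam Profiling via Guide-Field Optical Magnetometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose an optical magnetometry scheme that recovers the profile of an electron beam without assuming its shape, and we derive a bound on the reconstruction error. Polarization-rotation imaging of beams has treated the sensing atoms as stationary, although a few microseconds of spin memory let thermal motion blur the image by most of a millimeter. We show that if the vapor is polarized along a weak guide field parallel to the beam, the blur is set instead by $\ell=u/\omega$, the thermal velocity divided by the Larmor frequency. The transfer function differs from unity by at most $2.9k^2\ell^2$, at every spatial frequency $k$ and for every spin relaxation rate. For a 20~$\mu$A beam of 0.89~mm FWHM in a 0.3~mT field, motional bias and quantum noise together give an rms error of about 16~$\mu$m or less in the FWHM after 4~s. The best reported width uncertainty for a field-sensing atomic monitor is 100~$\mu$m. Our figures are calculated and have not been tested experimentally.
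\end{abstract}

\maketitle

Accelerator experiments need to know the transverse distribution of a beam without intercepting it. Synchrotron light monitors~\cite{Wang2013} work only where the beam is bent, laserwires~\cite{Corner2014} must be scanned, and gas fluorescence monitors~\cite{Salehi2022} collect few photons. Atomic vapors offer another route, since they respond to the fields that the beam carries with it. DeStefano \textit{et al.}~\cite{DeStefano2024} imaged the magnetic field of an electron beam through nonlinear magneto-optical rotation (NMOR)~\cite{Budker2002} in Rb and extracted its position, current and size. Their fit gave a FWHM of $1.96\pm0.13$~mm, whereas impact fluorescence gave $0.89\pm0.04$~mm. Behary \textit{et al.}~\cite{Behary2025} then used Rydberg Stark shifts to locate a beam within 8~$\mu$m and measure a width of $1.1\pm0.1$~mm with a 300~s laser sweep. To our knowledge this is the most accurate result of its kind. Both analyses assume a round Gaussian beam. A later crossed-beam Rydberg method~\cite{Behary2026} maps the beam in two dimensions, but stretches a beam about 1~mm wide to 2.3~mm along one axis.

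Here we remove two assumptions from the magnetic method: that the beam is Gaussian, and that the atoms stand still. We add a guide field along the $e$-beam and polarize the atoms along it, so that each spin follows the local field line and retains little memory of where it has been. The arrangement of fields and lasers is that of a radio-frequency atomic magnetometer~\cite{Savukov2005}, used here at zero frequency. Adiabatic following by moving spins is well known~\cite{Cates1988}, and field-line pitch has long been used to infer current profiles in tokamaks~\cite{Levinton1989}. Motional effects have been analyzed for dark resonances~\cite{Firstenberg2008}, where a two-photon detuning changes their character~\cite{Firstenberg2009}, and diffusive blur in magnetic images has been simulated and partly filtered out~\cite{Hu2018}. Our contribution is the point spread function of the guide-field beam monitor, a bound on it that does not depend on relaxation, and the resulting error bound for an arbitrary beam.

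Consider a steady beam along $z$ with current density $j(x,y)\ge0$, total current $\Ib$ and vertical profile $p(y)=\int j\,dx$. The probe laser travels along $x$ through a vapor column $|x|<L/2$. With $B_+=B_x+iB_y$ the field of the beam, we define
\begin{equation}
\Phi(y)+i\Psi(y)=\frac{1}{\mu_0}\int_{-L/2}^{L/2}B_+\,dx .
\end{equation}
The laws of Amp\`ere and Gauss combine into $\partial_yB_+=-\mu_0j-i\partial_xB_+$. Integrating over $x$ gives
\begin{equation}
\Phi'+i\Psi'=-p+E,\qquad E=-\frac{i}{\mu_0}\Big[B_+\Big]_{x=-L/2}^{x=L/2}.
\label{eq:ampere}
\end{equation}
Thus the slope of $\Phi$ is the beam profile, apart from a small term $E$ from the ends of the column. This is the usual relation of vector tomography~\cite{Norton1989}, and it holds for any beam shape.

Moving atoms do not report $\Phi$ itself. Suppose that the vapor is uniformly illuminated and optically thin, and that the field which an atom met a time $\tau$ ago enters its signal with weight $K(\tau)$, where $\int_0^\infty K\,d\tau=1$. In that time the atom has moved by $v_y\tau$. The velocity $v_y$ is Gaussian with rms value $u=\sqrt{k_BT/m}$, or 181~m/s for $^{85}$Rb at $60^\circ$C. The image is therefore the convolution $G*\Phi$, where the Fourier transform of $G$ is
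\begin{equation}
H(k)=\int_0^\infty K(\tau)\,e^{-k^2u^2\tau^2/2}\,d\tau .
\label{eq:H}
\end{equation}
In zero-field NMOR with a single relaxation rate, $K=\Gamma e^{-\Gamma\tau}$, and $G$ adds $2u^2/\Gamma^2$ to the variance of the profile. The two widths in Ref.~\onlinecite{DeStefano2024} correspond to variances that differ by $0.55$~mm$^2$. A memory time $1/\Gamma=2.9~\mu$s would produce this difference, and an atom takes about 17~$\mu$s to cross the radius of that probe. Motion is thus large enough to matter, alongside the noise and transverse fields suggested there. This estimate does not establish the cause, since that probe was not uniform and a fitted FWHM is not an rms width.

In the proposed monitor, a coil applies a uniform field $B_0$ along $z$. Circularly polarized $D_1$ light along the same axis pumps the atoms into the stretched state $|F=3,m_F=3\rangle$, which is dark. A far-detuned $D_2$ probe, polarized along $z$, is rotated by $\varphi=V\int P_x\,dx$, where $\mathbf P=\langle\mathbf F\rangle/F$ and $V$ is a constant. As in Ref.~\onlinecite{DeStefano2024}, we work to first order in the beam field and treat the vapor as a uniform column with sharp ends. We also take the atoms to be collisionless and fully pumped. Then $P_+=P_x+iP_y$ obeys (see Supplementary A)
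\begin{equation}
\mathbf v\cdot\nabla P_+=-\Lambda P_+-i\gamma B_+,\qquad \Lambda=\Gamma-i\omega ,
\label{eq:bloch}
\end{equation}
where $\omega=\gamma B_0$, $\gamma=2\pi\times4.67$~Hz/nT, and $\Gamma$ is the transverse relaxation rate caused by the pump. A known uniform field along $x$ calibrates the rotation $\kappa$ per unit $\Phi$. Solving Eq.~(\ref{eq:bloch}) along each trajectory gives the normalized image $S=\varphi/\kappa$ as
\begin{equation}
S=G*\Phi+G_c*\Psi,\quad
K(\tau)=\frac{|\Lambda|^2}{\omega}e^{-\Gamma\tau}\sin\omega\tau .
\label{eq:image}
\end{equation}
The kernel $G$ follows from Eq.~(\ref{eq:H}), and $G_c$ has $\cos\omega\tau$ in place of $\sin\omega\tau$.

The memory now oscillates, so that contributions from the distant past cancel. We prove in Supplementary B that, for all $k$ and all $\Gamma$,
\begin{equation}
H(k)>0,\qquad |H(k)-1|\le Ck^2\ell^2,\qquad \ell=\frac{u}{\omega},
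\label{eq:bound}
\end{equation}
with $C=2+4e^{-3/2}<2.9$. At $B_0=0.3$~mT, $\ell=20.5~\mu$m. Because the bound does not contain $\Gamma$, it also holds when different Doppler classes relax at different, unknown rates.

A moving spin also lags behind the field direction, by an amount of first order in $\ell$. This lag couples the probe to $B_y$ and appears as the term $G_c*\Psi$. Equation~(\ref{eq:ampere}) shows that $\Psi'$ is purely an end effect, so integration along the probe removes the lag from the profile. What remains is of second order.

We estimate the profile directly from the slope of the image:
\begin{equation}
\tilde p(y)=-S'(y)+E_0(y),\quad
E_0=\frac{2\Ib L/\pi}{L^2+4(y-y_0)^2}.
\label{eq:estimate}
\end{equation}
Here $E_0$ is the end term of a thin wire at the beam centroid $(0,y_0)$. In the example below it is 1.3\% of the peak of $p$, so its parameters can be found by iteration. Equations~(\ref{eq:ampere}) and (\ref{eq:image}) give $\tilde p=G*p+r$. The remainder $r$ falls as $L^{-3}$ and is below $10^{-4}$ of the peak in our example (see Supplementary C). For any beam, $G*p$ has exactly the same current and centroid as $p$. Its variance exceeds that of $p$ by
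\begin{equation}
m_2=\frac{2u^2(3\Gamma^2-\omega^2)}{(\Gamma^2+\omega^2)^2},\qquad |m_2|\le2\ell^2 .
\label{eq:m2}
\end{equation}
For the 0.89~mm beam this shifts the rms width by about 1~$\mu$m.

To include noise, consider any weighted integral $M=\int Wp\,dy$, where $W$ vanishes outside the field of view. Examples are a moment of the beam, the current in its halo, and a point of the smoothed profile. Its estimate is $\tilde M=\int(W'S+WE_0)\,dy$. Write $\|f\|^2=\int f^2dy$. Equation~(\ref{eq:bound}), Parseval's theorem and the Cauchy--Schwarz inequality give
\begin{align}
\Big|\int W(G*p-p)\,dy\Big|
&\le\frac{C\ell^2}{2\pi}\int|k\hat W|\,|k\hat p|\,dk\nonumber\\
&\le C\ell^2\|W'\|\,\|p'\| .
\label{eq:bias}
\end{align}
For a beam with sharp edges, the same step gives $C\ell^2\|W''\|\,\|p\|$. If the spatial noise spectrum of $S$ is at most $\nu$, the variance of $\tilde M$ is at most $\nu\|W'\|^2$. Adding the squared bias yields our main result,
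\begin{equation}
\big\langle(\tilde M-M)^2\big\rangle\le\|W'\|^2\left(\nu+C^2\ell^4\|p'\|^2\right),
\label{eq:main}
\end{equation}
to which $r$ adds an rms error of at most $\sup|r|\int|W|\,dy$. Supplementary D shows that photon shot noise, spin projection noise and probe back-action together are bounded by
\begin{equation}
\nu=\frac{1+\epsilon+\epsilon^2}{4\Nf t\kappa^2},\qquad
\epsilon=\frac{4\Nf V^2L}{FnZ\omega}.
\label{eq:nu}
\end{equation}
Here $\Nf$ is the probe photon flux per unit height, $Z$ is the probe width along $z$, $n$ is the atomic density and $t$ is the integration time.

For $\Gamma\ll\omega$ we have $\kappa\simeq V\mu_0/B_0$, so a stronger guide field trades signal for resolution. When $\epsilon\ll1$, Eq.~(\ref{eq:main}) is smallest at $\nu=2C^2\ell^4\|p'\|^2$. This choice of field is the same for every $W$, and with it the rms error bound falls as $t^{-1/3}$. Atomic motion therefore sets no floor on the accuracy, even without deconvolution.

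As an example, we keep the vapor and beam size of Ref.~\onlinecite{DeStefano2024}: $n=2.7\times10^{11}$~cm$^{-3}$, $L=45$~mm and rms width $\sigma=0.378$~mm. We take $\Ib=20~\mu$A, the lowest current in Ref.~\onlinecite{Behary2025}, with $B_0=0.3$~mT and $\Gamma=10^6$~s$^{-1}$. The probe carries 50~mW over $6\times6$~mm$^2$, is detuned by 2~GHz, and is detected without loss. Then $V=19.9$~rad/m, $\kappa=0.082$~rad/A and $\epsilon=0.054$. Static offsets are removed by subtracting a beam-off image, so that $t=1$~s corresponds to 2~s with the beam on and 2~s with it off. The two terms in Eq.~(\ref{eq:main}) are $\nu=1.2\times10^{-18}$~A$^2$m and $C^2\ell^4\|p'\|^2=1.6\times10^{-18}$~A$^2$m.

\begin{table}[t]
\caption{Calculated rms errors for a 20~$\mu$A beam of 0.89~mm FWHM after 4~s. The total includes the largest bias allowed by Eq.~(\ref{eq:bias}). The last row is the profile smoothed with a Gaussian of rms width $\delta=0.1$~mm, and its error is given relative to the peak of $p$.}
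\label{tab:errors}
\begin{ruledtabular}
\begin{tabular}{lccc}
Quantity & $\|W'\|^2$ & Noise & Total\\
\hline
Current & $3\sqrt\pi/(2\sigma)$ & 0.46\% & 0.7\%\\
Centroid & $6\sqrt\pi\,\sigma/\Ib^2$ & 3.5~$\mu$m & 5.3~$\mu$m\\
rms width & $10\sqrt\pi\,\sigma/\Ib^2$ & 4.5~$\mu$m & 6.8~$\mu$m\\
FWHM & $80\ln2\,\sqrt\pi\,\sigma/\Ib^2$ & 11~$\mu$m & 16~$\mu$m\\
Profile & $1/(4\sqrt\pi\,\delta^3)$ & 1.9\% & 3.0\%
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:errors} lists the resulting errors. For comparison with earlier work, the first four rows refer to a linearized Gaussian fit of $\tilde p$ with current, centroid and width all free. The last row involves no fit. The FWHM error of 16~$\mu$m is about sixty times smaller than the 1.07~mm discrepancy of the NMOR measurement and six times smaller than the Rydberg uncertainty. The centroid error is also below the reported 8~$\mu$m. The guide field hardly disturbs the beam: over 10~cm it forms a lens of about 100~m focal length for 20~keV electrons.

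This comparison sets a calculated error against measured ones, which include technical noise. Three matters will decide how closely an experiment approaches Table~\ref{tab:errors}. First, the whole rotation step is only 1.6~$\mu$rad. Resolving it requires shot-noise-limited polarimetry, for example with a balanced pair of photodiode arrays and a chopped $e$-beam. Second, the chamber must admit a nearly axial pump that covers the Doppler profile and both hyperfine levels. Third, real vapor is depolarized near the walls. This shortens the effective length $L$ that enters the current calibration, and it makes the polarization nonuniform. Supplementary B shows that the motional error still falls as $B_0^{-2}$ for smooth nonuniform pumping, but the constant then depends on the pump profile. A nearby magnetic shield would also modify the smooth term $E$.

Looking ahead, the scheme extends to the full cross section. The guide field and pump are symmetric about $z$, so every probe direction in the $xy$ plane has the same $G$. Three directions give the covariance matrix of the beam. With all directions, the Fourier slice theorem~\cite{Natterer1986} gives a reconstruction $\tilde j$ with transform $H(|\mathbf k|)\hat j(\mathbf k)$. Apart from noise and $r$, Eq.~(\ref{eq:bound}) then implies $\|\tilde j-j\|\le C\ell^2\|\nabla^2j\|$, with norms taken over the plane. The function $H$ can also be measured without an $e$-beam. If $\chi(\Omega)=\int K\cos\Omega\tau\,d\tau$ is the normalized in-phase response to a uniform oscillating field, Eq.~(\ref{eq:H}) states that $H(k)$ is the thermal average of $\chi(kv_y)$. The same measurement would test whether motion caused the broadening seen with NMOR.

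In summary, an axial guide field turns a spin-polarized thermal vapor into a nearly local sensor of the magnetic field of a charged particle beam. The slope of the rotation image gives the beam profile with no assumption about its shape, and Eq.~(\ref{eq:main}) bounds the error of any weighted integral of that profile. Within the stated model, a 0.3~mT field reduces the motional blur to tens of microns and brings the width error well below the best reported for field-sensing atomic monitors.

\section*{Supplementary Material}
The supplementary material below derives the spin response, the transfer function bound, the end correction and the noise.

\subsection*{Data Availability Statement}
No experimental or simulated data were generated. All calculated values follow from the formulas given.

\clearpage
\onecolumngrid
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}
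\section*{Supplementary Materials}

\subsection{Polarization rotation in a guide field}

We use the standard ground-state description of optical pumping, with the excited state eliminated and coherences between hyperfine levels dropped~\cite{Happer1972}. Let $|0\rangle=|F,F\rangle$ and $|1\rangle=|F,F-1\rangle$. To first order in the transverse field, the density matrix is $|0\rangle\langle0|+(c\,|1\rangle\langle0|+\text{h.c.})$, and $P_+$ is proportional to $c$. Every optical jump operator annihilates the dark state $|0\rangle$, so the repopulation terms vanish at this order. The coherence $c$ therefore decays at a single rate $\Gamma$, equal to half the excitation rate of $|1\rangle$. Any light shift of $|1\rangle$ can be included in $\omega$. Adding the precession $\dot{\mathbf P}=\gamma\mathbf B\times\mathbf P$, with $P_z=1$, gives Eq.~(\ref{eq:bloch}). Its solution is
\begin{equation}
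P_+(\mathbf r,\mathbf v)=-i\gamma\int_0^\infty e^{-\Lambda\tau}B_+(\mathbf r-\mathbf v\tau)\,d\tau .
\end{equation}

We take the real part and integrate over $x$. The shift $v_x\tau$ only displaces the ends of the column, and it drops out of the sharp-ended model. The pump and probe select only $v_z$ and $v_x$, so $v_y$ remains Gaussian. With $N_\tau$ the normal density of rms width $u\tau$,
\begin{equation}
\varphi=V\gamma\mu_0\int_0^\infty e^{-\Gamma\tau}\big[\sin\omega\tau\;N_\tau*\Phi+\cos\omega\tau\;N_\tau*\Psi\big]\,d\tau .
\label{eq:Sphi}
\end{equation}
A uniform field along $x$ gives $\kappa=V\gamma\mu_0\,\omega/|\Lambda|^2$. Dividing by $\kappa$ gives Eq.~(\ref{eq:image}).

To find $V$, let the probe detuning $\Delta$ be large compared with the Doppler width and the excited-state hyperfine splitting. Relative to the cycling transition, the two circular components then have $D_2$ line strengths $(2\pm P_x)/3$. Unit strength gives a phase per unit length of magnitude $n\sigma_0\Gamma_e/(4\Delta)$, where $\sigma_0=3\lambda^2/(2\pi)$, $\lambda=780$~nm and $\Gamma_e=2\pi\times6.07$~MHz. The rotation is half the phase difference, so
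\begin{equation}
V=\frac{n\lambda^2\Gamma_e}{8\pi\Delta}.
\end{equation}

The model omits several small optical effects, which we estimate for the example. The vapor absorbs 0.5\% of the probe, and each atom scatters $2.4\times10^3$ photons per second, far below $\Gamma$. The ordinary Faraday effect adds a local term of relative order $10\,\omega/\Delta<1\%$, which is included in the calibration. Diffraction multiplies the signal of a slice at distance $x$ from the object plane by $\cos(k^2x/2k_L)$, where $k_L=2\pi/\lambda$. For a current at $x'$, the $k$ component of $B_x$ varies as $e^{-|k||x-x'|}$. For $|k|L\gg1$ the net factor is therefore $\cos(k^2x'/2k_L)/(1+k^2/4k_L^2)$. It differs from unity by less than 0.2\% at $k=1/\ell$ and $x'=\sigma$.

\subsection{Bound on the transfer function}

Let $g(\tau)=e^{-k^2u^2\tau^2/2}$. Equations~(\ref{eq:H}) and (\ref{eq:image}) give
\begin{equation}
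H(k)=\frac{|\Lambda|^2}{\omega}\,\mathrm{Im}\,J,\qquad J=\int_0^\infty e^{-\Lambda\tau}g(\tau)\,d\tau .
\end{equation}
The envelope $e^{-\Gamma\tau}g$ is strictly decreasing. Each positive half-period of $\sin\omega\tau$ thus outweighs the negative one that follows, and $H>0$. Three integrations by parts, with $g(0)=1$ and $g'(0)=0$, give
\begin{equation}
J=\frac1\Lambda+\frac{1}{\Lambda^3}\left[g''(0)+\int_0^\infty e^{-\Lambda\tau}g'''(\tau)\,d\tau\right].
\end{equation}
The function $g''=k^2u^2(k^2u^2\tau^2-1)g$ rises from $-k^2u^2$ to its maximum $2e^{-3/2}k^2u^2$ at $|k|u\tau=\sqrt3$, and then falls to zero. Hence $\int_0^\infty|g'''|\,d\tau=(1+4e^{-3/2})k^2u^2$. Since $|e^{-\Lambda\tau}|\le1$ and $\mathrm{Im}(1/\Lambda)=\omega/|\Lambda|^2$,
\begin{equation}
|H-1|\le\frac{(2+4e^{-3/2})\,k^2u^2}{\omega|\Lambda|}\le Ck^2\ell^2 .
\end{equation}
This proves Eq.~(\ref{eq:bound}). If $\Gamma$ and $\omega>0$ vary among Doppler classes, the calibrated $H$ is an average of such functions with positive weights that sum to one. The bound then holds with $\ell=u/\min\omega$.

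The kernel $G$ is even and has unit integral, so it preserves the current and centroid. Its second moment is
\begin{equation}
m_2=u^2\int_0^\infty\tau^2K\,d\tau=\frac{u^2|\Lambda|^2}{\omega}\,\mathrm{Im}\frac{2}{\Lambda^3}
=2\ell^2\,\frac{3\eta-1}{(1+\eta)^2},\qquad \eta=\frac{\Gamma^2}{\omega^2}.
\end{equation}
The last fraction lies between $-1$ and $9/16$, which proves Eq.~(\ref{eq:m2}). For $\Gamma\ll\omega$ and $k\ell\ll1$ we have $H\simeq1+k^2\ell^2$, so $C$ is within a factor of three of the best possible constant.

For nonuniform pumping we retain the Bloch equation with constant $\omega$, but let $\Gamma$ and the unperturbed polarization $P_z$ depend on $y$, $z$ and $\mathbf v$. For partly pumped atoms, the single relaxation rate is an additional approximation. The $\Phi$ term of Eq.~(\ref{eq:Sphi}) becomes $(V\mu_0/B_0)\,\omega\int_0^\infty q(\tau)\sin\omega\tau\,d\tau$, where
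\begin{equation}
q(\tau)=\left\langle e^{-\int_0^\tau\Gamma\,d\tau'}\,P_z(\mathbf r-\mathbf v\tau,\mathbf v)\,\Phi(y-v_y\tau)\right\rangle .
\end{equation}
The rate is integrated back along the trajectory, and the average is over $\mathbf v$ and the probe width. The function $q$ does not depend on $\omega$. Suppose that $q$, $q'$ and $q''$ vanish at infinity and that $q'''$ is integrable. Three integrations by parts then give
\begin{equation}
\left|\,\omega\int_0^\infty q\sin\omega\tau\,d\tau-q(0)\right|\le\frac{|q''(0)|+\int_0^\infty|q'''|\,d\tau}{\omega^2}.
\end{equation}
Here $q(0)=\langle P_z\rangle\Phi(y)$ is the local field integral, and the calibration image obeys the same estimate. Wherever $\langle P_z\rangle\neq0$, their ratio recovers $\Phi(y)$ with an error of order $B_0^{-2}$.

\subsection{Finite length of the vapor column}

Let $\zeta=x+iy$. In free space, $B_y+iB_x=(\mu_0/2\pi)\iint j\,(\zeta-\zeta')^{-1}dx'dy'$. The complex conjugate of the end term is therefore
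\begin{equation}
E^*(y)=\iint j\,f(\zeta')\,dx'dy',\qquad
f(\zeta')=\frac1{2\pi}\left[\frac1{L/2+iy-\zeta'}+\frac1{L/2-iy+\zeta'}\right].
\end{equation}
Let the beam lie within $|x'|\le a$, and set $h=L/2-a$. In this strip $f$ is analytic and $|f''|\le2/(\pi h^3)$. We expand $f$ about the centroid, taken to be $\zeta_0=iy_0$. The constant term gives $E_0$, and the linear term integrates to zero. Taylor's theorem then gives
\begin{equation}
|E-E_0|\le\frac{\Ib\,(\sigma_x^2+\sigma_y^2)}{\pi h^3},
\end{equation}
where $\sigma_x$ and $\sigma_y$ are the rms sizes of the beam. Differentiating Eq.~(\ref{eq:image}) shows that
\begin{equation}
r=(E_0-G*E_0)-\big[G*(\mathrm{Re}\,E-E_0)+G_c*\mathrm{Im}\,E\big].
\end{equation}
Since $|\hat E_0|=\Ib e^{-|k|L/2}$, Eq.~(\ref{eq:bound}) limits the first term to $2C\ell^2\Ib/(\pi h^3)$. The second is at most $\sup|E-E_0|$ times $(|\Lambda|^2/\omega)\int_0^\infty e^{-\Gamma\tau}d\tau$. Hence
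\begin{equation}
|r|\le\frac{\Ib}{\pi h^3}\left[2C\ell^2+\frac{|\Lambda|^2}{\omega\Gamma}\,(\sigma_x^2+\sigma_y^2)\right].
\end{equation}
For the example, with a round beam and $a=2$~mm, this is $9.4\times10^{-5}\,\Ib$/mm. The peak of $p$ is $1.06\,\Ib$/mm.

\subsection{Sensitivity analysis}

A balanced polarimeter that detects $N$ photons measures an angle with variance $1/(4N)$. Shot noise in $\varphi(y)$ is therefore white, with spatial spectral density $1/(4\Nf t)$.

The atoms contribute through the operator $\varphi(y)=(V/nZF)\sum_iF_{x,i}\,\delta(y-y_i)$, summed over the probe volume. For independent atoms in the stretched state, the correlation function of $F_x$ is $(F/2)e^{-\Gamma\tau}$ times a phase factor at frequency $\omega$. The correlation of $\varphi$ at wave number $k$ thus has symmetric part $A\,b(\tau)\cos\omega\tau$, and its commutator has amplitude $2A\,b(\tau)\sin\omega\tau$, where
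\begin{equation}
A=\frac{V^2L}{2FnZ},\qquad b(\tau)=e^{-\Gamma\tau}e^{-k^2u^2\tau^2/2}\,o(\tau).
\end{equation}
Here $o(\tau)$ is the probability that an atom has not yet left the probe volume along $x$ or $z$. For any $b$ that decreases from 1 to 0, integration by parts gives
\begin{equation}
\Big|\int_0^\infty b\cos\omega\tau\,d\tau\Big|\le\frac1\omega,\qquad
\Big|\int_0^\infty b\sin\omega\tau\,d\tau\Big|\le\frac2\omega .
\end{equation}
Averaging over a time $t$ multiplies $b$ by $1-\tau/t$ for $\tau<t$ and by zero afterwards, which keeps it decreasing. The projection noise density is then at most $2A/(\omega t)=\epsilon/(4\Nf t)$.

The probe acts back on the atoms through the Faraday interaction $\hbar\int n_h\varphi\,dy$, where $n_h$ is the helicity flux per unit height~\cite{Hammerer2010}. For coherent light, $n_h$ is white noise of density $\Nf$, uncorrelated with the polarimeter noise. By the Kubo formula, the static response of $\varphi$ to $n_h$ is at most $4A/\omega$. For $t\gg1/\Gamma$ the back-action density is therefore at most $16A^2\Nf/(\omega^2t)=\epsilon^2/(4\Nf t)$. Adding the three terms and dividing by $\kappa^2$ gives Eq.~(\ref{eq:nu}).

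For Table~\ref{tab:errors}, set $\xi=(y-y_0)/\sigma$ and $p=\Ib e^{-\xi^2/2}/(\sqrt{2\pi}\sigma)$, so that $\|p'\|^2=\Ib^2/(4\sqrt\pi\sigma^3)$. To first order, a least-squares fit converts an error in $\tilde p$ into errors in the three parameters through the weights
\begin{equation}
W_\Ib=\frac{1+2\xi^2}{\sqrt2}\,e^{-\xi^2/2},\qquad
W_{y_0}=\frac{2\sqrt2\,\sigma}{\Ib}\,\xi\,e^{-\xi^2/2},\qquad
W_\sigma=\frac{2\sqrt2\,\sigma}{\Ib}\left(\xi^2-\tfrac12\right)e^{-\xi^2/2}.
\end{equation}
Each has unit overlap with the derivative of $p$ with respect to its own parameter and zero overlap with the other two. The weight for the smoothed profile is a normal density of rms width $\delta$. Gaussian integration gives the tabulated values of $\|W'\|^2$. The fit weights are negligible at the edge of the probe, which lies $7.9\sigma$ from the axis.

The remainder $r$ adds less than 0.15~$\mu$m to the centroid and rms width errors. An error in the fitted current feeds back through $E_0$ with a gain of at most $(2/\pi L)\int W_\Ib\,dy=0.03$. Neither effect changes an entry of Table~\ref{tab:errors} by more than a few percent.

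\end{document}
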